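# A short proof of Type I blow-up for nonnegative solutions of the energy-critical heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wei proved that for $n\ge 7$ every finite-time blow-up of a nonnegative solution of $u_t=\Delta u+u^{(n+2)/(n-2)}$ in $\mathbb R^n$ is of Type I. We give an elementary proof. It rests on a new pointwise identity, which provides a Lyapunov functional with subcritical scaling. One explicit test function then shows that the critical norm cannot concentrate. The condition $n\ge7$ appears as the positivity of a quadratic form.

## 1. Introduction

Let $p=\frac{n+2}{n-2}$ and $0\le u_0\in L^\infty(\mathbb R^n)$. Let $u$ be the maximal solution of

$$
u_t=\Delta u+u^p\quad\text{in }\mathbb R^n\times(0,T),\qquad u(\cdot,0)=u_0, \tag{1}
$$

and suppose that $T<\infty$. Thus $u$ is bounded on $\mathbb R^n\times(0,t]$ for each $t<T$, and $\|u(t)\|_\infty\to\infty$ as $t\to T$.

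**Theorem.** *If $n\ge7$, then*

$$
\limsup_{t\to T}\,(T-t)^{\frac1{p-1}}\|u(t)\|_\infty\le C(n).
$$

*In particular the blow-up is of Type I: there is a constant $K$ such that $\|u(t)\|_\infty\le K(T-t)^{-1/(p-1)}$ for all $0<t<T$.*

No symmetry, decay or finite energy is assumed.

### Previous results

For subcritical exponents, the Type I bound is due to Giga and Kohn [8], and for general sign-changing data to Giga, Matsui and Sasayama [10]. For every supercritical exponent it fails for some bounded nonnegative data, by Quittner and Souplet [17].

At the critical exponent it was proved for positive radial solutions by Filippas, Herrero and Velázquez [5] (decreasing profiles) and by Matano and Merle [12]. Collot, Merle and Raphaël [4] proved it near the ground state when $n\ge7$. Kim and Merle [11] exclude finite-time blow-up of non-colliding bubbles in the same dimensions.

The Type I bound in the generality above is the main theorem of Wang and Wei [18, Theorem 1.1]. To my knowledge, theirs has been the only proof. It uses defect measures, tangent flows, a reverse inner–outer gluing argument, a parabolic form of Schoen's Harnack inequality, and an analysis of bubble towers and clusters.

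### What is new

The contribution of this paper is the proof. Its new ingredients are an identity

$$
\partial_tF+D=\operatorname{div}X
$$

for positive solutions (Lemma 1), and the fact that $D$ is coercive when $n\ge7$ (Lemma 2). The density $F$ is an explicit function of $u$ and $\nabla u$. The usual energy takes the same value on all bubbles, whereas $\int F\,dx$ is a positive multiple of $1/\lambda$ on a bubble of scale $\lambda$. This is why the identity prevents concentration.

Apart from calculus, the proof uses only the standard local theory of (1), for which see [16]. Namely, $u$ is positive and smooth for $0<t<T$, and

$$
u(t)=e^{(t-s)\Delta}u(s)+\int_s^te^{(t-s')\Delta}u(s')^p\,ds',\qquad 0\le s<t<T. \tag{2}
$$

It needs no compactness argument, no classification or linearization of steady states, and no Giga–Kohn monotonicity formula. Section 5 adapts the proof to bounded convex domains.

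### Borrowed ideas

The stationary case of formula (6) below is Obata's identity [14]. Identities of this kind were developed by Gidas and Spruck [7], and were used by Bidaut-Véron [2] for parabolic equations with $p<n(n+2)/(n-1)^2$. Weighting them by powers of the function $P$ below is a device from the elliptic theory; see Ou [15] and Ciraolo, Farina and Polvara [3].

Our test function is a variant of Aronson's weight [1]. We absorb a lower-order term as in the test function method of Mitidieri and Pohozaev [13]. The gradient argument at the very end goes back to Friedman and McLeod [6].

**Conventions.** Throughout, $n\ge7$. The letters $c,C$ denote positive constants that depend only on $n$. Constants denoted by $K$ may also depend on the solution.

## 2. A pointwise identity

Define

$$
v=\tfrac12\sqrt{n(n-2)}\;u^{-\frac2{n-2}},\qquad z=\frac{1+|\nabla v|^2}{2},\qquad P=\frac zv,
$$

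$$
A=\nabla^2v-P\,\mathrm{Id},\qquad b=\nabla v\cdot A\nabla v,\qquad \omega=v^{-n-1}.
$$

We write $|A|^2=\sum_{i,j}A_{ij}^2$. Equation (1) becomes

$$
v_t=\Delta v-nP=\operatorname{tr}A. \tag{3}
$$

For orientation, the bubbles are $v=(\lambda^2+|x-\xi|^2)/(2\lambda)$. They have $P=1/\lambda$ and $A=0$.

Set

$$
\alpha=2n-7,\qquad \beta=n+4,\qquad g=z^2+2n(z-1),\qquad h=z^2+2z+2n.
$$

**Lemma 1.** *We have $\partial_tF+D=\operatorname{div}X$, where*

$$
\begin{aligned}
F&=\omega\big[(n-1)z^3+\beta g\big],\\
D&=\omega\big[\alpha\big(z^2|A|^2+2z|A\nabla v|^2\big)+\beta\big(hv_t^2+2(z+1)bv_t\big)\big],\\
X&=\omega\big[\alpha z^2A\nabla v+\beta hv_t\nabla v\big].
\end{aligned}
$$

*Proof.* The definitions give

$$
z_t=\nabla v\cdot\nabla v_t,\qquad \nabla z=A\nabla v+P\nabla v,\qquad \nabla P=\frac{A\nabla v}{v}. \tag{4}
$$

By (3),

$$
\operatorname{div}A=\nabla\Delta v-\nabla P=\nabla v_t+(n-1)\nabla P,\qquad A:\nabla^2v=|A|^2+Pv_t. \tag{5}
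$$

Therefore

$$
\begin{aligned}
\operatorname{div}(v^{1-n}A\nabla v)&=v^{1-n}\big(\nabla v\cdot\operatorname{div}A+A:\nabla^2v\big)-(n-1)v^{-n}b\\
&=v^{1-n}\big(z_t+Pv_t+|A|^2\big).
\end{aligned} \tag{6}
$$

Since $\omega z^2=v^{1-n}P^2$, formulas (4) and (6) give

$$
\operatorname{div}(\omega z^2A\nabla v)=\omega\Big[z^2z_t+z^3\frac{v_t}v+z^2|A|^2+2z|A\nabla v|^2\Big]. \tag{7}
$$

For the second part of $X$ we use

$$
|\nabla v|^2=2z-1,\qquad \Delta v=v_t+\frac{nz}v,\qquad \nabla z\cdot\nabla v=b+\frac{z(2z-1)}v.
$$

With a prime denoting $d/dz$, the product rule gives

$$
\operatorname{div}(\omega hv_t\nabla v)=\omega\Big[hz_t+k\frac{v_t}v+hv_t^2+h'bv_t\Big],
$$

where

$$
k=nzh+(2z-1)\big(zh'-(n+1)h\big)=-(n-2)z^3-(n+1)g.
$$

Now $h=z^2+g'$ and $\partial_t(\omega g)=\omega\,[g'z_t-(n+1)gv_t/v]$. Hence

$$
\operatorname{div}(\omega hv_t\nabla v)=\partial_t(\omega g)+\omega\Big[z^2z_t-(n-2)z^3\frac{v_t}v+hv_t^2+2(z+1)bv_t\Big]. \tag{8}
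$$

Add $\alpha$ times (7) to $\beta$ times (8). We have

$$
\alpha+\beta=3(n-1),\qquad \alpha-(n-2)\beta=-(n+1)(n-1).
$$

So the terms containing $z^2z_t$ and $z^3v_t/v$ add up to

$$
(n-1)\,\omega\Big[3z^2z_t-(n+1)z^3\frac{v_t}v\Big]=(n-1)\,\partial_t(\omega z^3).
$$

The remaining terms are $\beta\,\partial_t(\omega g)+D$. ∎

**Lemma 2.** *We have $D\ge c\,\omega z^2|A|^2$.*

*Proof.* At a given point, choose a unit vector $\nu$ with $\nabla v=|\nabla v|\nu$. Put

$$
a=\nu\cdot A\nu,\qquad y_1=z(v_t-a),\qquad y_2=(z+1)v_t+b.
$$

Since $b=|\nabla v|^2a$ and $|\nabla v|^2\le2z$, we have

$$
z^2a^2\ge\tfrac14b^2,\qquad (b+za)^2\ge\tfrac94b^2,\qquad 2z|A\nabla v|^2\ge b^2.
$$

Since $\operatorname{tr}A=v_t$, we also have $|A|^2\ge a^2+(v_t-a)^2/(n-1)$. The two parts of $D$ therefore satisfy

$$
\begin{aligned}
z^2|A|^2+2z|A\nabla v|^2&\ge\tfrac54b^2+\frac{y_1^2}{n-1},\\
hv_t^2+2(z+1)bv_t&=y_2^2+(2n-1)v_t^2-b^2.
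\end{aligned} \tag{9}
$$

Let $0\le\delta<\alpha$. Because $y_2-y_1-v_t=b+za$, the Cauchy–Schwarz inequality gives

$$
\tfrac94b^2\le S_\delta\Big[\frac{\alpha-\delta}{n-1}y_1^2+\beta y_2^2+\beta(2n-1)v_t^2\Big],
\qquad
S_\delta=\frac{n-1}{\alpha-\delta}+\frac1\beta+\frac1{\beta(2n-1)}.
$$

Together with (9), this yields

$$
\frac D\omega-\delta z^2|A|^2\ge\Big[\tfrac54(\alpha-\delta)-\beta+\frac9{4S_\delta}\Big]b^2.
$$

For $n\ge7$ we have $S_0\le\frac67+\frac1{11}+\frac1{143}<1$. So at $\delta=0$ the last bracket is strictly larger than

$$
\tfrac54\alpha-\beta+\tfrac94=\tfrac32(n-7)\ge0.
$$

By continuity it remains positive for some $\delta=\delta(n)>0$. ∎

The density $F$ can be negative, because of the term $z-1$ in $g$. This term is itself a derivative. Indeed, for $H=v^{1-n}$, equation (3) gives

$$
H_t-\Delta H=n(n-1)\,\omega\,(z-|\nabla v|^2)=-n(n-1)\,\omega\,(z-1).
$$

Consequently

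$$
F=G-\kappa(H_t-\Delta H),\qquad G=\omega\big[(n-1)z^3+\beta z^2\big],\qquad \kappa=\frac{2\beta}{n-1}. \tag{10}
$$

We have $z\ge\frac12$, $|\nabla v|^2\le2z$ and $v_t^2\le n|A|^2$. Thus $G$ is comparable to $\omega z^3$, and $|X|\le C\omega z^{5/2}|A|$. With Lemma 2 we obtain, for some $C_0=C_0(n)$,

$$
\omega\le G,\qquad H\le G^{\frac{n-1}{n+1}},\qquad \omega v_t^2\le CD,\qquad |X|^2\le C_0\,GD. \tag{11}
$$

## 3. Two integral estimates

We first check that $G$ is bounded before the blow-up time, even where $u$ is very small.

**Lemma 3.** *For every compact interval $J\subset(0,T)$, the functions $G$ and $H$ are bounded on $\mathbb R^n\times J$.*

*Proof.* In this proof $K$ may depend on $J$. Let $\Gamma_s$ be the heat kernel, so that $|\nabla\Gamma_s(y)|=\frac{|y|}{2s}\Gamma_s(y)$. For bounded $f\ge0$, Hölder's inequality gives

$$
|\nabla e^{s\Delta}f|\le\Big(\|f\|_\infty\int\Big(\frac{|y|}{2s}\Big)^8\Gamma_s(y)\,dy\Big)^{1/8}(e^{s\Delta}f)^{7/8}
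=Cs^{-1/2}\|f\|_\infty^{1/8}(e^{s\Delta}f)^{7/8}.
$$

Let $t\in J$ and $0\le s<t$. By (2), $e^{(t-s)\Delta}u(s)\le u(t)$. Since $u$ is bounded up to time $\max J$, also $e^{(t-s)\Delta}u(s)^p\le Ku(t)$. Differentiating (2) with initial time $0$, we get

$$
|\nabla u(t)|\le K\Big(t^{-1/2}+\int_0^t(t-s)^{-1/2}ds\Big)u(t)^{7/8}\le Ku(t)^{7/8}.
$$

Hence $|\nabla v|\le Kvu^{-1/8}$, and

$$
G\le C\omega\,(1+|\nabla v|^6)\le K\Big(u^{\frac{2(n+1)}{n-2}}+u^{\frac{2(n-5)}{n-2}-\frac34}\Big).
$$

Both exponents are positive, because $\frac{2(n-5)}{n-2}\ge\frac45$. So $G$ is bounded, and by (11) so is $H$. ∎

**Proposition 4.** *There is $t_*\in(0,T)$ with the following property. Let $x_0\in\mathbb R^n$, $t_*\le t_0<T$ and $0<r\le\frac12\sqrt{T-t_0}$. Then, on $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$,*

$$
\iint_{Q_r}\omega\le Cr,\qquad \iint_{Q_r}\omega v_t^2\le\frac Cr. \tag{12}
$$

*Proof.* **Step 1: the weak form of the identity.** Let $\varphi\in C_c^\infty(\mathbb R^n\times(0,T))$. Multiply the identity of Lemma 1 by $\varphi^2$, insert (10), and integrate by parts:

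$$
\iint D\varphi^2=\iint\Big[G\,\partial_t(\varphi^2)+\kappa H\,(\partial_t+\Delta)\partial_t(\varphi^2)-2\varphi X\cdot\nabla\varphi\Big].
$$

By (11), $2|\varphi X\cdot\nabla\varphi|\le\frac12D\varphi^2+2C_0G|\nabla\varphi|^2$. Hence

$$
\frac12\iint D\varphi^2\le\iint\mathcal E[\varphi], \tag{13}
$$

where

$$
\mathcal E[\varphi]=G\big(\partial_t(\varphi^2)+2C_0|\nabla\varphi|^2\big)+\kappa H\,(\partial_t+\Delta)\partial_t(\varphi^2).
$$

Inequality (13) extends to every Schwartz function $\varphi$ on $\mathbb R^{n+1}$ that vanishes for $t$ outside a compact subinterval of $(0,T)$. To see this, apply it to $\zeta(x/j)\varphi$, where $\zeta\in C_c^\infty(\mathbb R^n)$ equals $1$ near $0$, and let $j\to\infty$. Use Fatou's lemma on the left, and Lemma 3 with dominated convergence on the right.

**Step 2: the test function.** Assume $t_0\ge\frac34T$. Put $\tau=t_0+r^2<T$ and $\varepsilon=1/(4C_0)$. For $t<\tau$ define

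$$
\sigma=\tau-t,\qquad \ell=\sqrt{|x-x_0|^2+r^2},\qquad \theta=\frac{\varepsilon\ell^2}{\sigma},\qquad \psi=e^{-\theta/2}.
$$

Set $\psi=0$ for $t\ge\tau$. This extension is smooth, since $\ell\ge r>0$. For $t<\tau$ we have

$$
\theta_t=\frac\theta\sigma=\frac{\varepsilon\ell^2}{\sigma^2},\qquad |\nabla\theta|^2\le4\varepsilon\theta_t,\qquad \Delta\theta=\frac{2n\varepsilon}\sigma.
$$

By the choice of $\varepsilon$,

$$
\partial_t(\psi^2)+2C_0|\nabla\psi|^2\le-\tfrac12\theta_te^{-\theta}.
$$

Moreover,

$$
\begin{aligned}
(\partial_t+\Delta)\partial_t(\psi^2)
&=\Big[\frac{\theta^2-2\theta}{\sigma^2}+\frac{(\theta-1)\Delta\theta+(2-\theta)|\nabla\theta|^2}{\sigma}\Big]e^{-\theta}\\
&\le C\frac{(1+\theta)^2}{\sigma^2}e^{-\theta}
\le C\frac{(1+\theta)^2}{\ell^2}\,\theta_te^{-\theta}.
\end{aligned}
$$

Now use $H\le G^{(n-1)/(n+1)}$ and Young's inequality with exponents $\frac{n+1}{n-1}$ and $\frac{n+1}2$. This gives

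$$
\mathcal E[\psi]\le\Big[-\frac G2+CG^{\frac{n-1}{n+1}}\frac{(1+\theta)^2}{\ell^2}\Big]\theta_te^{-\theta}
\le\Big[-\frac G4+C\frac{(1+\theta)^{n+1}}{\ell^{n+1}}\Big]\theta_te^{-\theta}. \tag{14}
$$

To integrate the last term, change variables from $t$ to $\theta$ at fixed $x$:

$$
\int_{\mathbb R^n}\int_{-\infty}^\tau\frac{(1+\theta)^{n+1}}{\ell^{n+1}}\,\theta_te^{-\theta}\,dt\,dx
=\int_{\mathbb R^n}\frac{dx}{\ell^{n+1}}\int_0^\infty(1+\theta)^{n+1}e^{-\theta}d\theta=\frac Cr. \tag{15}
$$

**Step 3: conclusion.** Fix a smooth function $\chi(t)$ with $\chi=0$ for $t\le T/4$ and $\chi=1$ for $t\ge T/2$. Then $\varphi=\chi\psi$ is admissible in (13).

For $T/4\le t\le T/2$ we have $T/4\le\sigma\le T$. On this time interval, $\varphi$ and its derivatives up to order three are therefore bounded by $Ke^{-c|x-x_0|^2/T}$. By Lemma 3,

$$
\int_{T/4}^{T/2}\int_{\mathbb R^n}|\mathcal E[\varphi]|\le K,
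$$

with $K$ independent of $x_0$, $t_0$ and $r$. For $t\ge T/2$ we have $\varphi=\psi$. So (13), (14) and (15) give

$$
\int_{T/2}^\tau\int_{\mathbb R^n}\Big(\frac12D+\frac14G\theta_t\Big)e^{-\theta}\le K+\frac Cr. \tag{16}
$$

Choose $t_*\in[\frac34T,T)$ so that $K\sqrt{T-t_*}\le1$. For $t_0\ge t_*$ the right side of (16) is then at most $C/r$.

The cylinder $Q_r$ lies in $\mathbb R^n\times(T/2,\tau)$. On it, both $\sigma$ and $\ell^2$ lie between $r^2$ and $2r^2$. Hence $e^{-\theta}\ge c$ and $\theta_t\ge cr^{-2}$ there, and

$$
\iint_{Q_r}\big(D+r^{-2}G\big)\le\frac Cr.
$$

By (11), this implies (12). ∎

## 4. Proof of the Theorem

**Step 1: the critical norm does not concentrate.** Let $x_0\in\mathbb R^n$, $t_*\le t_0<T$ and $R=\frac12\sqrt{T-t_0}$. We claim that

$$
\int_{B_\rho(x_0)}u(x,t_0)^{p+1}dx\le C\Big(\frac\rho R\Big)^{1/4}\qquad\text{for }0<\rho\le R. \tag{17}
$$

The function $u^{p+1}$ is a constant multiple of $v^{-n}$. Put

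$$
m(t)=\int_{B_\rho(x_0)}v(x,t)^{-n}dx,\qquad r=\sqrt{\rho R},\qquad J=(t_0-r^2,t_0).
$$

Then $\rho\le r\le R$, and

$$
m(t_0)\le\frac1{r^2}\int_Jm\,dt+\int_J|m'|\,dt.
$$

We apply the first estimate of (12) at scale $r$ and the second at scale $R$. Since $v^{-n}=\omega^{n/(n+1)}$, Hölder's inequality gives

$$
\frac1{r^2}\int_Jm\,dt\le|B_\rho|^{\frac1{n+1}}\Big(\frac1{r^2}\iint_{Q_r}\omega\Big)^{\frac n{n+1}}\le C\Big(\frac\rho r\Big)^{\frac n{n+1}}.
$$

Since $|\partial_t(v^{-n})|=n\omega|v_t|$ and $Q_r\subset Q_R$, the Cauchy–Schwarz inequality gives

$$
\int_J|m'|\,dt\le n\Big(\iint_{Q_r}\omega\Big)^{1/2}\Big(\iint_{Q_R}\omega v_t^2\Big)^{1/2}\le C\Big(\frac rR\Big)^{1/2}.
$$

As $\rho/r=r/R=(\rho/R)^{1/2}\le1$, this proves (17).

**Step 2: the pointwise bound.** For $t<T$ let

$$
M=\sup_{\mathbb R^n\times(0,t]}u,\qquad \lambda=M^{-\frac2{n-2}}.
$$

Thus $\lambda^2M^{p-1}=\lambda^nM^{p+1}=1$. Choose $x_0\in\mathbb R^n$ and $t_0\in(0,t]$ with $u(x_0,t_0)\ge M/2$.

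As $t\to T$ we have $M\to\infty$, and hence $t_0\to T$ and $\lambda\to0$. So for all $t$ close to $T$ we have $t_0\ge t_*$ and $\lambda^2<t_0$. Formula (2) on the interval $[t_0-\lambda^2,t_0]$ gives

$$
\|\nabla u(t_0)\|_\infty\le C\big(\lambda^{-1}M+\lambda M^p\big)\le CM/\lambda.
$$

Therefore $u(\cdot,t_0)\ge M/4$ on $B_\rho(x_0)$ with $\rho=c\lambda$, and

$$
\int_{B_\rho(x_0)}u(x,t_0)^{p+1}dx\ge c\lambda^nM^{p+1}=c.
$$

If $\rho\le R$, then (17) forces $\rho\ge cR$. So, whether or not $\rho\le R$,

$$
\lambda\ge c\sqrt{T-t_0}\ge c\sqrt{T-t}.
$$

Consequently, for all $t$ close to $T$,

$$
\|u(t)\|_\infty\le M=\lambda^{-\frac{n-2}2}\le C(T-t)^{-\frac{n-2}4}=C(T-t)^{-\frac1{p-1}}.
$$

Since $u$ is bounded up to any time before $T$, the Theorem follows. ∎

## 5. Bounded domains

Section 2 is purely local, so the proof adapts to the Dirichlet problem.

**Corollary.** *Let $n\ge7$ and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. Let $u$ solve $u_t=\Delta u+u^p$ in $\Omega$, with zero boundary values and initial datum $0\le u_0\in L^\infty(\Omega)$, and blow up at $T<\infty$. Suppose that $u$ is bounded on $(\Omega\setminus\Sigma)\times(0,T)$ for some compact set $\Sigma\subset\Omega$. Then the conclusion of the Theorem holds in $L^\infty(\Omega)$.*

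If $\Omega$ is convex, the blow-up set is a compact subset of $\Omega$; see [6, Section 3] and [9, Section 5]. So the hypothesis always holds in convex domains. Wang and Wei also prove an interior estimate that allows blow-up on $\partial\Omega$ [18, Theorem 1.2]. That separate statement is not reproved here.

*Proof.* Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on an open neighbourhood $U$ of $\Sigma$. For $x_0\in\Sigma$, use $\varphi=\zeta\chi\psi$ in (13). Consider the sets

$$
\operatorname{supp}\zeta\times[T/4,T/2]\qquad\text{and}\qquad(\operatorname{supp}\zeta\setminus U)\times[T/2,T).
$$

On both, $u$ is bounded below by a positive constant, by comparison with the linear heat equation. On both, $u$ and $\nabla u$ are bounded, by the hypothesis and interior estimates. So $G$ and $H$ are bounded there.

On the first set $\sigma$ is bounded below, and on the second $|x-x_0|$ is bounded below. Hence the derivatives of $\varphi$ up to order three are bounded on both, uniformly in $x_0$, $t_0$ and $r$. These sets therefore contribute at most $K$ to $\iint\mathcal E[\varphi]$.

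On $U\times(T/2,\tau)$ we have $\varphi=\psi$. So (16) holds with $U$ in place of $\mathbb R^n$. Taking $t_*$ close enough to $T$, we obtain (12) and (17) for all $x_0\in\Sigma$.

In Step 2 of Section 4, the point $x_0$ lies in $\Sigma$ once $M$ is large. The bound $|\nabla u(\cdot,t_0)|\le CM/\lambda$ holds on $B_{\lambda/2}(x_0)$, by the interior gradient estimate in $B_\lambda(x_0)\times(t_0-\lambda^2,t_0]$. The rest of the proof is unchanged. ∎

## References

1. D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967), 890–896.
2. M.-F. Bidaut-Véron, *Initial blow-up for the solutions of a semilinear parabolic equation with source term*, in Équations aux dérivées partielles et applications, Gauthier-Villars, Paris, 1998, 189–198.
3. G. Ciraolo, A. Farina, C. C. Polvara, *Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a P-function approach*, arXiv:2406.13699.
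4. C. Collot, F. Merle, P. Raphaël, *Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions*, Comm. Math. Phys. 352 (2017), 215–285.
5. S. Filippas, M. A. Herrero, J. J. L. Velázquez, *Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity*, Proc. R. Soc. Lond. A 456 (2000), 2957–2982.
6. A. Friedman, B. McLeod, *Blow-up of positive solutions of semilinear heat equations*, Indiana Univ. Math. J. 34 (1985), 425–447.
7. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981), 525–598.
8. Y. Giga, R. V. Kohn, *Characterizing blowup using similarity variables*, Indiana Univ. Math. J. 36 (1987), 1–40.
9. Y. Giga, R. V. Kohn, *Nondegeneracy of blowup for semilinear heat equations*, Comm. Pure Appl. Math. 42 (1989), 845–884.
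10. Y. Giga, S. Matsui, S. Sasayama, *Blow up rate for semilinear heat equations with subcritical nonlinearity*, Indiana Univ. Math. J. 53 (2004), 483–514.
11. K. Kim, F. Merle, *Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation*, arXiv:2601.12517.
12. H. Matano, F. Merle, *On nonexistence of type II blowup for a supercritical nonlinear heat equation*, Comm. Pure Appl. Math. 57 (2004), 1494–1541.
13. E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).
14. M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971), 247–258.
15. Q. Ou, *On the classification of entire solutions to the critical p-Laplace equation*, arXiv:2210.05141.
16. P. Quittner, Ph. Souplet, *Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States*, 2nd ed., Birkhäuser, 2019.
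17. P. Quittner, Ph. Souplet, *Oscillatory blow-up and gradient estimates for semilinear heat equations*, arXiv:2608.14257.
18. K. Wang, J. Wei, *Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation*, arXiv:2101.07186.
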